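\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand\algA{\mathbf A}
\newcommand\vect[1]{\mathbf{#1}}
\newcommand\U{\mathcal U}
\newcommand\B{\mathcal B}
\newcommand\id{\mathrm{id}}
\DeclareMathOperator\Sg{Sg}
\DeclareMathOperator\Cg{Cg}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\cd{cd}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The dimension of cube terms in finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how large the least dimension of a cube term can be in an $n$-element algebra whose basic operations have arity at most $m$. Kazda and Zhuk proved the bound $mn^3$ in general and the sharp bound $1+(m-1)\binom n2$ for idempotent algebras. We show that for all $n\geq2$ and $m\geq30$ the idempotent bound holds for every algebra, and is therefore the exact answer. For $m<30$ we obtain the bound $1+(\frac45m+5)\binom n2$; in this range the exact answer remains open. The same upper bounds apply to the arity of near unanimity terms.
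\end{abstract}
\maketitle

\section{Introduction}
The aim of this paper is to determine how large the least dimension of a cube term of a finite algebra can be. Cube terms characterize the finite algebras with few subpowers~\cite{BIMMVW}, and their dimension controls the running time of the constraint satisfaction algorithm of~\cite{IMMVW}.

Consider the $n$-element algebras that have a cube term and whose basic operations have arity at most $m$. Let $\cd(n,m)$ be the least dimension in which all of them have a cube term. Kazda and Zhuk~\cite{KZ} proved that, for $n,m\geq2$,
\[
1+(m-1)\binom n2\leq\cd(n,m)\leq mn^3 .
\]
The lower bound comes from idempotent algebras, for which they showed it to be sharp unless $n=m=2$. Their result refines a bound of Kearnes and Szendrei~\cite{KS} for idempotent varieties. They left open whether the order $mn^3$ can be attained, and we know of no published improvement of their upper bound.

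We close the gap for all but finitely many $m$ (Theorem~\ref{thmMain} and Corollary~\ref{corExact}):
\[
\cd(n,m)=1+(m-1)\binom n2\qquad\text{for all $n\geq2$ and $m\geq30$.}
\]
For $2\leq m<30$ we prove only that $\cd(n,m)\leq1+(\frac45m+5)\binom n2$.

Why is the general case harder? In an idempotent algebra, the obstruction to a cube term of dimension $d$ is a $d$-ary chipped cube, and each pair of elements accounts for at most $m-1$ of its coordinates. Without idempotence, the argument of~\cite{KZ} allows a single pair about $mn$ coordinates. We find a chipped cube on a retract $X$ of the algebra (Sections~\ref{secCore} and~\ref{secSides}). A pair can then claim many coordinates only by using many elements outside $X$ (Section~\ref{secBlock}). These elements leave so many other pairs unused that nothing is gained (Sections~\ref{secTied} and~\ref{secCount}).

Before starting, we record what we borrow. Chipped cubes are from~\cite{KZ} and generalize the blockers of~\cite{MMM} and the crosses of~\cite{KS}. The remapping of coordinates in Lemma~\ref{lemCollapse} and the counting of witnesses in Lemma~\ref{lemSize} adapt \cite[Lemmas 33 and 35]{KZ}. Observation~\ref{obsAbsorb} is a form of absorption~\cite{BK}. The use of unary retractions, and of polynomial maps between pairs, follows tame congruence theory~\cite{HM}, although we need none of its theorems. References to~\cite{KZ} use the numbering of the arXiv version.

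\section{Preliminaries}
We use the standard language of universal algebra~\cite{BS} and identify terms with term operations. We write $\Sg(Y)$ for the subuniverse of $\algA$ generated by $Y$. The \emph{diagonal} of a term $t$ is $\hat t(x)=t(x,\dots,x)$, and $\U$ is the monoid of unary terms. A unary term acts on tuples entry by entry, and we also regard it as an element of $\algA^A$. The tuple $\vect x[r\mapsto z]$ is $\vect x$ with its $r$-th entry replaced by $z$. For a binary relation $Q$, put $Q(p)=\{z:(p,z)\in Q\}$ and $Q^{-1}(C)=\{p:Q(p)\cap C\neq\emptyset\}$.

For $\vect a,\vect b\in A^k$ and $I\subseteq[k]$, the tuple $\chi_I=\chi_I(\vect a,\vect b)$ agrees with $\vect b$ on $I$ and with $\vect a$ elsewhere. A term $t$ is a \emph{cube term} of dimension $k$ if always $t(\chi_I:I\neq\emptyset)=\vect a$. It is an \emph{edge term} of dimension $k$ if always $t(\chi_{\{1,2\}},\chi_{\{1\}},\dots,\chi_{\{k\}})=\vect a$. We need three known results.

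\begin{theorem}[{\cite[Theorems 2.12 and 4.4]{BIMMVW}}]\label{thmEdge}
An algebra has a cube term of dimension $k$ if and only if it has an edge term of dimension $k$. For $k\geq3$, it has a $k$-ary near unanimity term if and only if it has such a term and generates a congruence distributive variety.
\end{theorem}

\begin{lemma}[{\cite[Lemma 14]{KZ}, based on~\cite{Hor}}]\label{lemLocal}
If a finite algebra has no cube term of dimension $k$, then for some $\vect a,\vect b\in A^k$ the tuples $(\id,\chi_I)$ with $I\neq\emptyset$ do not generate $(\id,\vect a)$.
\end{lemma}

\begin{theorem}[{\cite[Theorem 22]{KZ}}]\label{thmLower}
Let $n,m\geq2$, not both equal to $2$. There is an idempotent $n$-element algebra with $m$-ary basic operations whose least cube term dimension is $1+(m-1)\binom n2$.
\end{theorem}

From now until Theorem~\ref{thmMain}, $\algA$ has $n$ elements and basic operations of arity at most $m$. It has a cube term of dimension $d+1$ but none of dimension $d$, where $d\geq3$. Fix an edge term $t_0$ of dimension $d+1$ and put
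\[
\mu(x,y,z)=t_0(x,\dots,x,y,z),\qquad x\vee y=\mu(x,y,y).
\]
Then $\mu(x,x,y)=\mu(x,y,x)=x$. The operation $\vee$ is idempotent, but it need not be commutative or associative.

\begin{observation}\label{obsAbsorb}
Let $M\leq\algA^A\times\algA^d$, $p\in\U$, $\vect a,\vect b\in A^d$ and $r\in[d]$. Put
\begin{align*}
K&=\{z:(p,\vect a[r\mapsto z])\in M\},\\
K^+&=\{z:(p,\chi_I[r\mapsto z])\in M\text{ for all nonempty }I\subseteq[d]\setminus\{r\}\}.
\end{align*}
Then $\mu(K^+,K,K)\cup\mu(K,K^+,K^+)\subseteq K$. In particular, $K^+\vee K$ and $K\vee K^+$ lie in $K$.
\end{observation}
\begin{proof}
Say $r=d$. Apply $t_0$ to columns with prefix $p$, with the given arguments in row $d$. For the first inclusion, fill the other rows with the columns $\chi_{\{1,2\}},\chi_{\{1\}},\dots,\chi_{\{d-1\}},\vect a,\vect a$. For the second, use $\vect a,\dots,\vect a,\chi_{\{1\}},\chi_{\{2\}}$. All columns lie in $M$, and each row $j<d$ evaluates to $a_j$.
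\end{proof}

\section{Reduction to a chipped cube}\label{secCore}
We shall transform an obstruction by applying terms to it. To keep this process from collapsing the elements we want to count, we freeze some coordinates.

\begin{definition}
A \emph{frame} $(M,p,\vect a,\vect b,F)$ consists of $M\leq\algA^A\times\algA^d$, a \emph{prefix} $p\in\U$, tuples $\vect a,\vect b\in A^d$ and a set $F\subseteq[d]$. We require $(p,\vect a)\notin M$ and $(p,\chi_I)\in M$ for all $I\neq\emptyset$. Indices in $F$ are \emph{frozen}, the others are \emph{free}, and $(a_r,b_r)$ is the \emph{pair at} $r$.

A \emph{move} consists of a $k$-ary term $t$ and rows $\vect z_r\in\{a_r,b_r\}^k$ for $r\in[d]$, such that each frozen row is \emph{idle}, that is, equal to $(a_r,\dots,a_r)$. Its \emph{result} is $\vect x=(t(\vect z_r))_r$. The move is \emph{live} if $(\hat tp,\vect x)\notin M$. We identify $u\in\U$ with the move whose term is $u$ and whose rows are all idle.
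\end{definition}

If we replace some rows of a move by the rows $(b_r,\dots,b_r)$, then all columns lie in $M$. Hence a live move \emph{leads to} a frame $(M,\hat tp,\vect x,\hat t\vect b,F)$, and successive moves compose to a single move. A frame is \emph{terminal} if from every frame it leads to, some move leads back. By finiteness, every frame leads to a terminal one, and terminal frames lead only to terminal frames.

For $u\in\U$ let $\rk u=|\U u|$. Then $\rk(vu)\leq\min(\rk u,\rk v)$, and $\rk(vu)=\rk u$ implies $u\in\U vu$. A frame is \emph{$\rho$-stable} if for every live move we have $\rk(\hat tp)\geq\rho$ and the pairs $(\hat ta_r,\hat tb_r)$, $r\in F$, are distinct. This property passes to the frames it leads to. By Lemma~\ref{lemLocal} there is a $1$-stable frame with $F=\emptyset$. Among stable frames, first maximize $|F|$ and then $\rho$. From now on $\rho$ denotes this maximum, and we call the frames attaining both maxima \emph{optimal}.

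We can \emph{replace the prefix} $p$ by any $p'\in\U$ with $p'p=p$, if we also replace $M$ by $\{(f,\vect x):(fp,\vect x)\in M\}$. The live moves do not change, and an optimal frame stays optimal.

\begin{lemma}\label{lemCollapse}
A terminal optimal frame has a live $v\in\U$ with $\rk v\leq\rho$ such that each pair $(va_r,vb_r)$ equals $(va_{r'},vb_{r'})$ for some frozen $r'$.
\end{lemma}
\begin{proof}
First apply a live unary term that minimizes the number of distinct pairs. So we may assume that no live unary term identifies two different pairs. Extend $F$ to a set $F'$ containing exactly one index for each pair, and let $\eta(r)\in F'$ have the same pair as $r$.

We claim that if a live move is idle on $F'$, then its diagonal $u$ is live. Take a move $(t',(\vect z'_r))$ that leads back. The row $\vect z'_{\eta(r)}$ has entries in $\{ua_r,ub_r\}$, and $t'$ maps it to $a_r$. So the tuples $(up,\chi_I(u\vect a,u\vect b))$, $I\subseteq[d]$, generate $(p,\vect a)$. Those with $I\neq\emptyset$ lie in $M$. Therefore $(up,u\vect a)\notin M$, as claimed.

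By the claim, the frame stays $1$-stable when we freeze $F'$, so $F'=F$. Now replace the prefix by $\id$. The frame is not $(\rho+1)$-stable, so some live move has a diagonal of rank at most $\rho$. This diagonal is live by the claim.
\end{proof}

\begin{lemma}\label{lemCore}
There is an optimal frame whose prefix $e$ satisfies $ee=e$ and $\rk e=\rho$, and whose tuples $\vect a,\vect b$ have entries in $e(A)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemCollapse}, there is a terminal optimal frame in which every pair occurs at a frozen index. Take $v$ from the same lemma for this frame, and let $w$ be the diagonal of a move that leads back. Then $wvp=p$, and $wv$ fixes all entries of $\vect a$ and $\vect b$. Let $e$ be the idempotent power of $wv$ and replace the prefix by $e$. We have $\rk e\leq\rk v\leq\rho$, and equality holds by stability.
\end{proof}

Fix this $e$, the set $F$ and the frozen pairs, and put $X=e(A)$. Terms of the form $et$ are \emph{$X$-valued}. Let $\B$ be the set of $X$-valued terms whose diagonal fixes $X$ pointwise. They make $X$ into an idempotent algebra $\vect X$, and $\langle\,\cdot\,\rangle$ denotes generation in $\vect X$ and its powers. By idempotence, $\langle\prod Y_r\rangle=\prod\langle Y_r\rangle$.

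A \emph{character} of a term $t$ is an $X$-valued $w\in\U$ with $wt\in\B$. A unary term $u$ is \emph{invertible} if it has a character. This is equivalent to $\rk(ue)=\rho$.

\begin{lemma}\label{lemPull}
Let $v\in\U$. An optimal frame with prefix $ve$ and frozen pairs $(va_r,vb_r)$, $r\in F$, leads to a frame with prefix $e$ and all entries in $X$. If it is terminal, it does so by a unary term.
\end{lemma}
\begin{proof}
Pass to a terminal frame and apply Lemma~\ref{lemCollapse}. We reach a frame with some prefix $ue$ and all entries in $u(X)$. By stability, $u$ has a character $w$. Applying $w$ and then $u$ restores this frame, so $w$ is live.
\end{proof}

\begin{definition}
A \emph{side} is a pair $(C,D)$ of subuniverses of $\vect X$ with $\emptyset\neq C\subsetneq D$. For frozen $r$ put $C_r=\{b_r\}$ and $D_r=\{a_r,b_r\}$. A choice of sides $(C_r,D_r)$ for the free indices is \emph{admissible} if some $M\leq\algA^A\times\algA^d$ has the following properties.
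\begin{enumerate}[({A}1)]
\item For $\vect x\in\prod D_r$, we have $(e,\vect x)\in M$ if and only if $x_r\in C_r$ for some $r$.
\item Let a term $t$ map tuples from $\prod D_r$, each having $a_r$ at every frozen $r$, to $\vect x$. If $(\hat te,\vect x)\notin M$, then $\hat t$ is invertible.
\end{enumerate}
\end{definition}

Thus $M$ cuts out a chipped cube. Any choice of $a_r\in D_r\setminus C_r$ and $b_r\in C_r$ for the free indices gives an optimal frame with prefix $e$.

\begin{lemma}
There is an admissible choice of sides.
\end{lemma}
\begin{proof}
Take the frame of Lemma~\ref{lemCore} and start with $D_r=\langle a_r,b_r\rangle$ for free $r$. By idempotence, (A2) holds, and $(e,\vect x)\in M$ for every $\vect x\in\prod D_r$ with some $x_r=b_r$. Call $\vect x\in\prod D_r$ \emph{bad} if $(e,\vect x)\notin M$. Shrink the free $D_r$ to minimal subuniverses containing $b_r$ such that a bad tuple still exists.

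For bad $\vect x$ and free $r$, the set $C_r(\vect x)=\{z\in D_r:\vect x[r\mapsto z]\text{ is not bad}\}$ is a proper subuniverse of $D_r$ containing $b_r$. By minimality, no bad tuple has its $r$-th entry in $C_r(\vect x)$. Hence $C_r(\vect x)$ does not depend on $\vect x$, which gives (A1).
\end{proof}

Write $\mu'=e\mu$ and $x\sqcup y=e(x\vee y)$. Whenever $D_r$ is a subuniverse of $\vect X$, Observation~\ref{obsAbsorb} and (A1) give
\begin{equation}\label{eqAbs}
\mu'(D_r,C_r,C_r)\cup\mu'(C_r,D_r,D_r)\subseteq C_r .
\end{equation}
In particular, $D_r\sqcup C_r$ and $C_r\sqcup D_r$ lie in $C_r$.

\section{Choosing the sides}\label{secSides}
We now choose the sides so that different ones interfere with each other as little as possible.

\begin{definition}
A side $(C',D')$ is an \emph{alias} of $(C,D)$ if there is $Q\leq\vect X^2$ with $Q\subseteq D'\times D$, with first projection $D'$, and with $Q^{-1}(C)=C'$. A side $(C,D)$ is \emph{minimal} if $\langle z,c\rangle=D$ for all $z\in D\setminus C$ and $c\in C$.
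\end{definition}

An alias of an alias is an alias. Every side $(C,D)$ has a minimal alias $(C\cap D',D')$ with $D'\subseteq D$: take $D'$ minimal among the subuniverses of $D$ that meet both $C$ and $D\setminus C$.

\begin{lemma}
Replacing a side by an alias preserves admissibility.
\end{lemma}
\begin{proof}
Let $Q$ witness the alias for the index $r$, and let $\tilde Q\leq\algA^A\times\algA^2$ be generated by $\{e\}\times Q$. Put
\[
M'=\{(f,\vect x):\exists z\ (f,x_r,z)\in\tilde Q,\ (f,\vect x[r\mapsto z])\in M\}.
\]
If $(e,x_r,z)\in\tilde Q$ with $x_r\in X$, then $(x_r,e(z))\in Q$. Since $M$ is closed under $e$, this gives (A1). For (A2), replace the $r$-th entry of each argument by a $Q$-related element of the old $D_r$.
\end{proof}

Take an admissible choice of minimal sides with as few distinct sides as possible. A \emph{block} is the set of all free indices that carry one side. Let $L$ be the number of blocks and $\beta_i$ the size of block $i$.

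\begin{lemma}\label{lemOwn}
If $(C,D)$ and $(C',D)$ are minimal aliases of the sides of blocks $i$ and $j$, then $i=j$.
\end{lemma}
\begin{proof}
For $c\in C$ and $c'\in C'$, the element $c''=c\sqcup c'$ lies in $C\cap C'$ by~\eqref{eqAbs}. An element $z\in C'\setminus C$ would give $D=\langle z,c''\rangle\subseteq C'$, which is false. By symmetry $C=C'$. If $i\neq j$, giving both blocks this side would reduce the number of sides.
\end{proof}

For each block consider the triples $(C,D,x)$, where $(C,D)$ is a minimal alias of its side and $x\in D\setminus C$. Such a triple is \emph{tied} if $D\subseteq\Sg(x)$. We choose one triple $(C_i,D_i,x_i)$ for block $i$ as follows.
\begin{itemize}
\item If there are tied triples, choose a tied one that maximizes the size of
\[
T(C,D,x)=\{u\in e\U:\langle x,u(x)\rangle\cap C\neq\emptyset\},
\]
and call the block \emph{tied}.
\item Otherwise choose one that minimizes $|\Sg(D)|$.
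\end{itemize}
Give the block the side $(C_i,D_i)$, and pick $y_i\in C_i$. We call $x_i$ the \emph{anchor} of the block, and put $S_i=\Sg(D_i)=\Sg(x_i,y_i)$. From now on $(M,e,\vect a,\vect b,F)$ is the optimal frame with the pair $(x_i,y_i)$ throughout block $i$.

The $L$ sets $\{x_i,y_i\}$ are the \emph{main} pairs; they are distinct by Lemma~\ref{lemOwn}. The other two-element subsets of $X$ are \emph{spare}, and $W$ is their number. A block \emph{owns} a spare pair $\{z,z'\}$ if it has a minimal alias of the form $(C,\langle z,z'\rangle)$. By Lemma~\ref{lemOwn}, a spare pair has at most one owner. A block that owns no pair is \emph{simple}, so at most $W$ blocks are not simple. If block $i$ is simple, then each of its minimal aliases $(C,D)$ has $D=D_i=\{x_i,y_i\}$.

\begin{observation}\label{obsProj}
If $z,z'\in X$ and $p\in X\cap\Sg(z,z')$, then $\mu'(z,p,z')$ and $\mu'(z,z',p)$ lie in $\langle z,z'\rangle$.
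\end{observation}
\begin{proof}
Write $p=t(z,z')$. The terms $\mu'(\xi,t(\xi,\xi'),\xi')$ and $\mu'(\xi,\xi',t(\xi,\xi'))$ belong to $\B$.
\end{proof}

\begin{lemma}\label{lemLink}
Let $Q\subseteq X^2$ be closed under all $X$-valued terms, and put $\tilde C=Q^{-1}(C_i)$. Let $B\leq\vect X$ satisfy $B\times\{x_i\}\subseteq Q$. If some $v\in e\U$ satisfies $v(x_i)=x_i$ and $v(B)\subseteq B\cap\tilde C$, then $B\subseteq\tilde C$.
\end{lemma}
\begin{proof}
Otherwise choose $p\in B\setminus\tilde C$ with $\Sg(p)$ minimal, and put $D^*=\langle p,v(p)\rangle\subseteq B$. The relation $Q\cap(D^*\times D_i)$ shows that $(\tilde C\cap D^*,D^*)$ is an alias of $(C_i,D_i)$. Take a minimal alias $(C',D')$ with $D'\subseteq D^*$ and $C'=\tilde C\cap D'$. Pick $x'\in D'\setminus C'$ and $y'\in C'$. By the choice of $p$ we have $\Sg(x')=\Sg(p)\supseteq D'$. So $(C',D',x')$ is tied, and hence block $i$ is tied.

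Let $u\in T(C_i,D_i,x_i)\cup\{v\}$. Then $\langle x',u(x')\rangle$ contains some $z\in\tilde C$. For $u=v$ this is assumed, and otherwise it holds because $(x',x_i)\in Q$. By Observation~\ref{obsProj}, the element $\mu'(x',z,y')$ lies in both $D'$ and $\langle x',z\rangle$. By~\eqref{eqAbs} it lies in $\tilde C$. So $u\in T(C',D',x')$. Since $v\notin T(C_i,D_i,x_i)$, this contradicts the choice of the triple.
\end{proof}

\begin{lemma}\label{lemSink}
Let $z\in X$ and suppose that $Z=\langle x_i,z\rangle=\langle x_i,x_i\sqcup z\rangle$. If a term $t$ with $\hat t(x_i)=x_i$ takes a value in $C_i$ on $Z$, then $D_i\subseteq Z$. In particular, this applies to $Z=D_j$ whenever $x_j=x_i$.
\end{lemma}
\begin{proof}
By minimality it suffices to show that $Z$ meets $C_i$. Suppose it does not. Call an $X$-valued term a \emph{trigger} if it takes a value in $C_i$ on $Z$. We may assume that $t$ is $X$-valued, and so a trigger.

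If $t_1,t_2$ are triggers in disjoint variables and $\xi$ is a new variable, then $\mu'(\xi,t_1,t_2)$ is a trigger by~\eqref{eqAbs}. Its diagonal fixes every point of $X$ fixed by $\hat t_1$ or by $\hat t_2$. No trigger belongs to $\B$, because $\B$ preserves $Z$. Hence some $\sigma\in X$ is moved by the diagonal of every trigger.

Let $Q$ be the closure of $\{\sigma\}\times Z$ under $X$-valued terms. Then $\sigma\notin Q^{-1}(C_i)$. Put
\[
B=\{p:Z\subseteq Q(p)\},\qquad v(\xi)=\hat t(\xi)\sqcup\xi .
\]
For $p\in B$, the set $Q(\hat t(p))$ contains $x_i$ and some $c\in C_i$. So the subuniverse $Q(v(p))$ contains $x_i$, $x_i\sqcup z$ and $c\sqcup x_i\in C_i$. Thus $v(B)\subseteq B\cap Q^{-1}(C_i)$. Since $\sigma\in B$, this contradicts Lemma~\ref{lemLink}.
\end{proof}

\begin{lemma}\label{lemUntied}
Suppose that block $j$ is not tied, that $x_j=x_i$, and that $y_j\in S_i$. Then $D_j\subseteq D_i$. In particular, a block $j$ that is not tied is determined by $x_j$ and $S_j$.
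\end{lemma}
\begin{proof}
Write $x=x_i$, choose an $X$-valued $t$ with $t(x,y_i)=y_j$, and put $p=\hat t(x)$. Let $Q=\langle(x,x),(p,y_j)\rangle$. If $Q(x)$ missed $C_j$, then block $j$ would have an alias on $\langle x,p\rangle\subseteq\Sg(x)\subsetneq S_j$, contrary to the minimality of $|S_j|$. So some $t'\in\B$ has $t'(x,p)=x$ and $t'(x,y_j)\in C_j$. Apply Lemma~\ref{lemSink} to block $j$, the set $Z=D_i$ and the term $t'(\xi,t(\xi,\xi'))$.
\end{proof}

\section{The size of a block}\label{secBlock}
Our frame has the advantage that unary terms detect which moves are live.

\begin{lemma}\label{lemChar}
A move with term $t$ and result $\vect x$ is live if and only if $t$ has a character $w$ with $w(x_r)\notin C_r$ for all free $r$. Moreover, each pair $(x_i,y_i)$ occurs at a frozen index.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemPull}, any live move can be continued to a frame with prefix $e$ and entries in $X$. The composite term can be taken in $\B$. So this frame has the tuples $\vect x'$ and $\vect b$, where $\vect x'\in\prod(D_r\setminus C_r)$ by (A1). The sides are minimal, so a further move leads back to $\vect a$. Thus our frame is terminal.

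Now the unary case of Lemma~\ref{lemPull} provides the character for a live move. Conversely, such a character maps $(\hat te,\vect x)$ outside $M$ by (A1). The last statement follows from Lemma~\ref{lemCollapse}, since a live unary term is injective on $X$.
\end{proof}

An invertible $u$ is injective on $X$ and satisfies $\Sg(u(z))=\Sg(z)$ for $z\in X$. So if membership of $z$ in a set $V$ depends only on $\Sg(z)$, then
\begin{equation}\label{eqCopy}
|V\cap u(X)|=|V\cap X|.
\end{equation}

\begin{definition}
A \emph{star} of size $s\geq2$ for block $i$ consists of a term $t$, values $g_1,\dots,g_s$ that $t$ takes on $\{x_i,y_i\}$, and characters $w_1,\dots,w_s$ of $t$, with the following properties.
\begin{enumerate}[({S}1)]
\item $w_l(g_{l'})\in C_i$ if and only if $l=l'$.
\item $w_l(g)\in C_i$ for every $g$ obtained from $g_l$ by repeatedly passing from $g$ to $g\vee z$ or $z\vee g$, where $z$ is a value of $t$ on $\{x_i,y_i\}$.
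\end{enumerate}
\end{definition}
Every character of $t$ maps all the elements mentioned here into $D_i$, because they are values on $\{x_i,y_i\}$ of terms with diagonal $\hat t$.

\begin{lemma}\label{lemSize}
\begin{enumerate}[(a)]
\item If $\beta_i\geq m$, then block $i$ has a star of some size $s$ with $\beta_i\leq ms-1$.
\item If $\beta_i=m-1$ and $D_i=\{x_i,y_i\}$, then $\Sg(x_i,z)=S_i$ for some $z\notin X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write a cube term $q$ as a composition of basic operations. The cube identities give a set of rows over $\{x_i,y_i\}$, each mapped by $q$ to $x_i$, such that every variable receives $y_i$ in some row. Call a set $G$ of these rows \emph{open} for a subterm $t$ if $t$ has a character $w$ with $wt(\vect z)\notin C_i$ for all $\vect z\in G$.

If $|G|\leq\beta_i$, we can place the rows of $G$ in block $i$ and leave all other rows idle. By Lemma~\ref{lemChar}, $G$ is open for $t$ exactly when this move is live. Hence, if such a $G$ is open for $f(t_1,\dots,t_k)$, then it is open for some $t_j$.

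Let $b=\max(\beta_i,m)$. All sets are open for $q$, while for each variable some singleton is not open. Choose a minimal subterm $t=f(t_1,\dots,t_k)$, with $f$ basic, for which all sets of size at most $b$ are open. For each $j$ choose a minimal set $G_j$ that is not open for $t_j$ and has $|G_j|\leq b$. The union $G$ of the sets $G_j$ is open for no $t_j$, so $|G|>\beta_i$. For $\vect z\in G_j$, a character witnessing that $G_j\setminus\{\vect z\}$ is open maps $t_j(\vect z)$ into $C_i$.

(a) Take the largest $G_j=\{\vect z_1,\dots,\vect z_s\}$. Then $2\leq s\leq\beta_i\leq ms-1$. The values $g_l=t_j(\vect z_l)$ and the characters $w_l$ just described satisfy (S1).

For (S2), consider the frame to which the live move of $t_j$ given by $G_j\setminus\{\vect z_l\}$ leads. Apply Observation~\ref{obsAbsorb} to it, at an index $r$ of block $i$ whose row is idle. The set $K$ contains $g_l$, because $G_j$ is not open. The set $K^+$ contains all values of $t_j$ on $\{x_i,y_i\}$. So each $g$ as in (S2) lies in $K$. Applying $w_l$ to the corresponding member of $M$ and using (A1), we get $w_l(g)\in C_i$.

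(b) Let $\vect z\in G_j$ and $g=t_j(\vect z)$. Some character maps $g$ to $y_i$, so $\Sg(x_i,g)=S_i$. If $g\notin\hat t_j(X)$, we are done by~\eqref{eqCopy} with $V=\{z:\Sg(x_i,z)=S_i\}$. Otherwise $g=\hat t_j(y_i)$, and so $G_j=\{\vect z\}$.

Suppose that the second case always occurs. Then $G$ consists of exactly $m$ rows, and it is open for $t$. Place these rows at the $m-1$ indices of block $i$ and at a frozen index with the pair $(x_i,y_i)$. Leave all other rows idle. Each $t_j$ maps this matrix into $M$, since the row from $G_j$ can be replaced by $(y_i,\dots,y_i)$ without changing the value. Hence so does $t$. But a character of $t$ then maps the result to $(e,\vect a)\notin M$, a contradiction.
\end{proof}

Call block $i$ \emph{heavy} if $\beta_i\geq m$. For each heavy block fix a star as in Lemma~\ref{lemSize}(a), with term $t_i$ and size $s_i$. For a subuniverse $S$ of $\algA$ put
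\[
\Gamma_S=\{z:\Sg(z)=S\},\qquad N_S=|\Gamma_S\setminus X|.
\]
Characters map each $g_l$ both into $C_i$ and into $D_i\setminus C_i$. So $g_l$ generates $S_i$. Also $g_l\notin\hat t_i(X)$, since all characters agree on that set. By~\eqref{eqCopy},
\begin{equation}\label{eqStar}
s_i\leq N_{S_i}.
\end{equation}

\section{Tied blocks}\label{secTied}
Several tied blocks can share an anchor and generate the same subuniverse, so they need a finer count. In this section we fix $S$ and consider only tied blocks with $S_i=S$. Write $\Gamma=\Gamma_S$ and $h=|S\cap X|$.

We write $(p,p')\rightsquigarrow(z,z')$ if a unary polynomial of the subalgebra $\vect S$ maps $p$ to $z$ and $p'$ to $z'$. Since $S=\Sg(x_i)$, each such polynomial has the form $t(x_i,\cdot)$ for a term $t$. Define a relation on $S$ by
\[
p\leq_ip'\iff(p,p')\not\rightsquigarrow(y_i,x_i),
\]
and let $\equiv_i$ be its intersection with its converse.

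\begin{lemma}\label{lemOrder}
\begin{enumerate}[(a)]
\item $\leq_i$ is a compatible preorder, and $c\not\leq_iz$ for $c\in C_i$ and $z\in D_i\setminus C_i$.
\item $\equiv_i$ is the largest congruence of $\vect S$ not containing $(x_i,y_i)$.
\item If $\leq_i$ is not symmetric, then $x_i\leq_iy_i$.
\item If $\Cg(x_i,y_i)=\Cg(x_j,y_j)$ in $\vect S$, then $\leq_j$ equals $\leq_i$ or its converse.
\end{enumerate}
\end{lemma}
\begin{proof}
For $c\in C_i$ and $z\in D_i\setminus C_i$, choose $t,t'\in\B$ with $t(z,c)=x_i$ and $t'(x_i,c)=y_i$. The polynomial $t'(x_i,t(\xi,c))$ shows that $(c,z)\rightsquigarrow(y_i,x_i)$.

By Observation~\ref{obsProj}, the polynomial $\pi(\xi)=\mu'(x_i,e(\xi),y_i)$ maps $S$ into $D_i$. It fixes $x_i$ and maps $y_i$ into $C_i$. So $p\leq_ip'$ holds exactly when $\phi(p)\in C_i$ implies $\phi(p')\in C_i$ for all unary polynomials $\phi\colon S\to D_i$. This is a preorder preserved by unary polynomials, which proves (a). Part (b) follows from the definition.

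If $(x_i,y_i)\rightsquigarrow(y_i,x_i)$, then $\leq_i$ is symmetric, which gives (c). In (d) we have $x_j\not\equiv_iy_j$, so $\leq_i$ is contained in $\leq_j$ or in its converse. The same holds with $i$ and $j$ exchanged, and both relations are finite.
\end{proof}

\begin{lemma}\label{lemDistinct}
If $\leq_i$ and $\leq_j$ coincide and $x_i\equiv_ix_j$, then $i=j$.
\end{lemma}
\begin{proof}
Write $\equiv$ for $\equiv_i$. Put $z_0=y_j$ and $z_{k+1}=x_i\sqcup z_k$. By~\eqref{eqAbs}, each $z_k$ is equivalent to an element of $C_j$. The subuniverses $\langle x_i,z_k\rangle$ decrease, so one of them, say $Z$, satisfies the hypothesis of Lemma~\ref{lemSink}. It meets the same $\equiv$-classes as $D_j$. An element $z\in Z$ with $z\equiv y_j$ has $(z,x_i)\rightsquigarrow(y_i,x_i)$, and therefore $D_i\subseteq Z$. By symmetry, $D_i$ and $D_j$ meet the same classes.

Let $C'$ consist of the elements of $D_i$ equivalent to an element of $C_j$. Then $(C',D_i)$ is an alias of $(C_j,D_j)$. For $z\in D_i\setminus C'$ and $c\in C'$, the set $\langle z,c\rangle$ meets all the classes that $D_j$ meets. In particular, it meets both $C_i$ and $D_i\setminus C_i$, so it equals $D_i$. The alias is thus minimal, and Lemma~\ref{lemOwn} gives $i=j$.
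\end{proof}

\begin{lemma}\label{lemSimple}
At most two simple tied blocks have the same anchor.
\end{lemma}
\begin{proof}
Let $i\neq j$ be such blocks with anchor $x$. Lemma~\ref{lemSink} excludes $(x,y_j)\rightsquigarrow(x,y_i)$. Write $j\to i$ if $(x,y_j)\rightsquigarrow(y_i,x)$.

If neither $j\to i$ nor $i\to j$, then $y_j\equiv_ix$ and $y_i\equiv_jx$. The element $z=y_i\sqcup y_j$ then satisfies $z\equiv_iy_i$ and $z\equiv_jy_j$. The relation $\langle(y_j,x),(z,y_i)\rangle$ gives block $i$ an alias on $\langle y_j,z\rangle$. This set lies in the $\equiv_j$-class of $y_j$, so it omits $x$. That contradicts simplicity.

Hence any three such blocks can be ordered as $j\to i\to l$. Composing the polynomials gives $(x,y_j)\rightsquigarrow(x,y_l)$, which is excluded.
\end{proof}

By Lemma~\ref{lemDistinct}, two blocks with the same anchor and the same congruence $\Cg(x_i,y_i)$ have opposite preorders. The next lemma limits how much their stars can overlap.

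\begin{lemma}\label{lemOpposite}
Let $i,j$ be heavy. Suppose that ${\leq}={\leq_j}$ is not symmetric and that $\leq_i$ is its converse. Write $\equiv$ for $\equiv_j$ and put $q=\hat t_j(x_j)$. There are pairwise incomparable $f_1,\dots,f_{s_j}\in\Gamma$, congruent to $q$ modulo $\Cg(x_j,y_j)$, with $q\leq f_l\leq\hat t_j(y_j)$ and the following properties.
\begin{enumerate}[(a)]
\item At most one $f_l$ is equivalent to a value in the star of block $i$.
\item Let $u$ be invertible, let $x^*\in S\cap X$, and let block $k$ have the same preorder as block $i$. If $f_l\equiv u(x_k)$ and $f_{l'}\equiv u(x^*)$ with $l\neq l'$, then $y_k\not\leq x^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g_l,w_l$ come from the star of block $j$. As $x_j\leq y_j$, we have $q\leq g_l\leq\hat t_j(y_j)$. The sequence $g_l,\ g_l\vee q,\ (g_l\vee q)\vee q,\dots$ decreases and stays above $q$. So it contains an element $f_l$ with $f_l\equiv f_l\vee q$. By (S2), $w_l(f_l)\in C_j$. For $l'\neq l$ we have $w_{l'}(f_l)\notin C_j$, because $f_l\leq g_l$. Hence the $f_l$ are pairwise incomparable and each generates $S$.

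(a) Suppose that $f_l\equiv g'_1$ and $f_{l'}\equiv g'_2$, where $l\neq l'$ and $g'_1,g'_2,w'_2$ come from the star of block $i$. Then
\[
g'_1\equiv f_l\vee q\leq f_l\vee f_{l'}\equiv g'_1\vee g'_2 .
\]
So $w'_2(g'_1\vee g'_2)\leq_iw'_2(g'_1)$. The left side lies in $C_i$ by (S2), and the right side lies in $D_i\setminus C_i$. This contradicts Lemma~\ref{lemOrder}(a).

(b) Suppose that $y_k\leq x^*$; we also have $y_k\leq x_k$. The unary move $u$ is live by Lemma~\ref{lemChar}. In the frame it leads to, let $K$ be the set from Observation~\ref{obsAbsorb} for an index $r$ of block $k$.

First suppose that $q\leq z$ for some $z\in K\cap S$. Then $z'=u(x_k)\vee z$ lies in $K$, and $u(x_k)\equiv f_l\vee q\leq z'$. A character of $u$ maps $z'$ to an element $c\geq x_k$ with $(e,\vect a[r\mapsto c])\in M$. By Observations~\ref{obsAbsorb} and~\ref{obsProj}, $c'=\mu'(x_k,c,y_k)$ lies in $C_k$. But $c'\geq\mu'(x_k,x_k,y_k)=x_k$, that is, $c'\leq_kx_k$. This contradicts Lemma~\ref{lemOrder}(a).

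So there is no such $z$. Put
\[
M'=\{(f,\vect x):(f,\vect x[r\mapsto z])\in M\text{ for some }z\geq x_r\}.
\]
Then $(M',ue,(u\vect a)[r\mapsto q],u\vect b,F)$ is a frame. It is optimal, because each of its live moves becomes a live move for $M$ when $q$ is replaced by $u(x_k)\geq q$.

Apply Lemma~\ref{lemPull} to this frame, and let $p\in X$ be the $r$-th entry of the result. Both $q$ and $u(y_k)$ lie below $u(x_k)$ and below $u(x^*)$. Hence $p\leq x_k$ and $p\leq x^*$. The other entries of the result lie in their sets $D_{r'}$ and the move is live, so by (A1) no element of $C_k$ lies above $p$.

On the other hand, $x_k\not\leq x^*$ because $f_l\not\leq f_{l'}$. So some $X$-valued term $t$ has $t(x_k,x_k)=x_k$ and $t(x_k,x^*)=y_k$. Let $Q$ be the restriction of $\leq$ to $X$, and let $B$ be the set of common lower bounds of $x_k$ and $x^*$ in $S\cap X$. The diagonal $\hat t$ maps $B$ to elements below $y_k$, and these lie in $B$. Lemma~\ref{lemLink} shows that every element of $B$ lies below an element of $C_k$. Since $p\in B$, we have a contradiction.
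\end{proof}

\begin{lemma}\label{lemTied}
Let $P$ be the set of anchors of the heavy tied blocks with $S_i=S$, and let $W_S$ be the number of spare pairs that generate $S$ in $\algA$. Then, summing over these blocks,
\[
\sum(s_i-1)\leq|P|(N_S-1)+\tfrac45R_S,\qquad\text{where }R_S=W_S+h+\binom{N_S}2 .
\]
\end{lemma}
\begin{proof}
We may assume that $P\neq\emptyset$. List the distinct congruences $\Cg(x_i,y_i)$ of the tied blocks as $\theta_1,\theta_2,\dots$, so that none is contained in an earlier one. Let $\alpha_k$ be the join of the first $k$ of them, with $\alpha_0$ the equality. \emph{Layer} $k$ consists of the blocks with congruence $\theta_k$. For these blocks, $\alpha_{k-1}$ is contained in $\equiv_i$ by Lemma~\ref{lemOrder}(b).

The \emph{drop} of $V\subseteq S$ in layer $k$ is $|V/\alpha_{k-1}|-|V/\alpha_k|$. It is monotone in $V$. For $V\subseteq X$ and invertible $u$, the sets $V$ and $u(V)$ have the same drop. Let $\kappa_k$ be the drop of $S\cap X$, and let $\nu_k$ be the drop of $\Gamma$ minus the drop of $\Gamma\cap X$. Then
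\[
\sum_k\kappa_k\leq h-1,\qquad\sum_k\nu_k\leq N_S .
\]
Within layer $k$, call the $\alpha_{k-1}$-classes that meet $S\cap X$ \emph{points}, and group them by $\alpha_k$ into \emph{bundles}. Then $\kappa_k$ is the number of points minus the number of bundles.

\emph{The number of blocks.} By Lemma~\ref{lemDistinct}, blocks of the layer with the same preorder have their anchors in distinct points. Each such point shares its bundle with the different point of $y_i$. So if the layer has only one preorder, it has at most $2\kappa_k$ blocks. Otherwise it has two opposite preorders. By Lemma~\ref{lemOrder}(c), the anchors for one of them are never maximal in their bundles, and the anchors for the other are never minimal. Again there are at most $2\kappa_k$ blocks. In total there are at most $2(h-1)$ tied blocks with $S_i=S$.

\emph{One star.} Let $i$ be a heavy block of layer $k$ and $u=\hat t_i$. The values of its star lie in $\Gamma$ and are $\alpha_k$-related to $u(x_i)$. By (S1) they are $\equiv_i$-inequivalent to each other and to all elements of $u(\Gamma\cap X)$. Hence $s_i\leq\nu_k$.

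\emph{Two stars.} Call an element a \emph{double anchor} of layer $k$ if it is the anchor of two heavy blocks of that layer. Let $\tau_k$ be the number of double anchors, and suppose that $\tau_k\geq1$. Double anchors occupy distinct points and are neither minimal nor maximal in their bundles, so $\kappa_k\geq\tau_k+1$. Choose heavy blocks $i,j$ of the layer with opposite preorders, each with the largest star for its preorder. Put
\[
\omega_k=\max(0,\,s_i+s_j-1-\nu_k),
\]
so that $\omega_k\leq\nu_k-1$. We claim that
\begin{equation}\label{eqOverlap}
\omega_k\leq\kappa_k,\qquad\text{and}\qquad\omega_k\leq\kappa_k-1-\tau_k/2\ \text{ if }\tau_k\geq2 .
\end{equation}

Take $\leq$, $q$ and the $f_l$ from Lemma~\ref{lemOpposite}, and put $u=\hat t_i$. Let $O$ be the set of points that contain some $z\in\Gamma\cap X$ with $u(z)$ $\alpha_{k-1}$-related to some $f_l$. Add the star of $i$, and then the $f_l$, to the set $u(\Gamma\cap X)$. By Lemma~\ref{lemOpposite}(a), the drop grows by at least $s_i+s_j-1-|O|$. So $\omega_k\leq|O|$. If $|O|\leq1$, then~\eqref{eqOverlap} follows from $\kappa_k\geq\tau_k+1$.

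Let $|O|\geq2$. The set $O$ is an antichain within one bundle. A character of $u$ maps $q$ and $\hat t_j(y_j)$ to a lower and an upper bound of $O$ in this bundle. Let $O_1\subseteq O$ consist of the points of double anchors. Each of these anchors has a block $l$ with the preorder of block $i$. By Lemma~\ref{lemOpposite}(b), the element $y_l$ lies strictly below that point of $O$ and below no other. So the bundle has at least $|O|+|O_1|+2$ points.

The bundle also contains its double anchors, the points of $O\setminus O_1$, and a minimal and a maximal point beyond the two bounds, all distinct. Every other bundle contributes to $\kappa_k$ at least its number of double anchors. Therefore
\[
\kappa_k\geq|O|+|O_1|+1\qquad\text{and}\qquad\kappa_k\geq\tau_k+|O|-|O_1|+1 .
\]
Adding these inequalities proves~\eqref{eqOverlap}.

\emph{Summation.} In layer $k$, the heavy blocks at a given anchor contribute at most $\nu_k-1$ to $\sum(s_i-1)$, plus $\omega_k$ if the anchor is double. Put $\tau=\max\tau_k$ and $Y=\sum\omega_k$, with the sum over the layers that have double anchors. Then
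\[
\sum(s_i-1)\leq|P|(N_S-1)+\tau Y,
\]
and it remains to prove $\frac54\tau Y\leq R_S$.

We may assume that $Y\geq1$. We have $N_S\geq Y+1$ and $h=\tau+2+\delta$ with $\delta\geq0$. If $\tau\leq2$, then $R_S\geq3+\binom{Y+1}2\geq\frac52Y$, as required.

Let $\tau\geq3$. By~\eqref{eqOverlap}, $Y\leq h-2-\tau/2=\tau/2+\delta$. The $\binom\tau2+\tau(h-\tau)$ pairs in $S\cap X$ that meet a set of $\tau$ double anchors all generate $S$. At most $2(h-1)$ of them are main pairs of tied blocks. By Lemma~\ref{lemUntied}, at most $h-\tau$ are main pairs of other blocks. Hence
\[
R_S\geq\binom{\tau+1}2+\binom{Y+1}2-2+(\tau-2)\delta,
\]
and so
\[
R_S-\tfrac54\tau Y\geq\frac{(\tau-2Y)(2\tau-Y)}4+\frac{\tau+Y}2-2+(\tau-2)\delta .
\]
The right side is nonnegative if $Y\leq\tau/2$. Otherwise we use $\delta\geq Y-\tau/2$ to bound it from below by
\[
\Bigl(Y-\frac\tau2\Bigr)\Bigl(\frac Y2-2\Bigr)+\frac{\tau+Y}2-2 .
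\]
This is nonnegative for $Y\geq4$, and also in the remaining cases $(\tau,Y)=(3,2)$, $(3,3)$, $(4,3)$, $(5,3)$.
\end{proof}

\section{Cube terms in general algebras}\label{secCount}
We can now compare $d$ with the number of pairs of elements of $A$.

\begin{theorem}\label{thmMain}
Let $\algA$ be an algebra with $n\geq2$ elements whose basic operations have arity at most $m$, where $m\geq2$. If $\algA$ has a cube term, then it has one of dimension at most
\[
1+\max\Bigl\{m-1,\ \frac45m+5\Bigr\}\binom n2 .
\]
\end{theorem}
\begin{proof}
Let $d+1$ be the least dimension of a cube term. The bound is trivial for $d\leq2$, so we may use the preceding sections.

Put $N=n-|X|$. For a subuniverse $S$, let $P_S$ be the set of anchors of all heavy blocks with $S_i=S$. For each $x\in P_S$, \emph{mark} $N_S-1$ of the $N_S$ pairs $\{x,z\}$ with $z\in\Gamma_S\setminus X$. Let $H$ be the number of marked pairs, and let $\Phi$ be the number of unmarked pairs with exactly one element in $X$. Setting $R=W+\Phi+\binom N2$, we have
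\[
\binom n2=L+H+R .
\]
We prove three inequalities.

\emph{The stars.} An anchor outside $\Gamma_S$ has at most one block with $S_i=S$, by Lemma~\ref{lemUntied}, and~\eqref{eqStar} bounds its star. For the anchors in $\Gamma_S$ we use Lemma~\ref{lemTied}. If $N_S\geq1$, then each $x\in S\cap X$ lies in an unmarked pair $\{x,z\}$ with $z\in\Gamma_S\setminus X$. So for each $S$ with a heavy tied block, $R_S$ is at most the number of pairs counted by $R$ that generate $S$. Therefore
\begin{equation}\label{eqA}
\sum_{i\text{ heavy}}(s_i-1)\leq H+\tfrac45R .
\end{equation}

\emph{The coordinates.} Each two-element subset of $X$ occurs at no more than two frozen indices. The main pair of a simple block is a subuniverse of $\vect X$, so by~\eqref{eqAbs} it cannot be frozen in both orders. As at most $W$ blocks are not simple, $|F|\leq L+3W$.

A heavy block has $\beta_i\leq(m-2)+m(s_i-1)+1$. Any other block has $\beta_i\leq(m-2)+1$, and the final $1$ is needed only when $\beta_i=m-1$. Consider a simple block with $\beta_i\geq m-1$. By Lemma~\ref{lemSize}(b) or by~\eqref{eqStar}, there is a pair $\{x_i,z\}$ with $z\notin X$ that generates $S_i$. By the way we marked pairs, we can take it unmarked. This pair determines $x_i$ and $S_i$. So by Lemmas~\ref{lemUntied} and~\ref{lemSimple}, there are at most $2\Phi$ such blocks. Adding up $d=|F|+\sum\beta_i$ gives
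\begin{equation}\label{eqB}
d\leq(m-1)L+m\sum_{i\text{ heavy}}(s_i-1)+4W+2\Phi .
\end{equation}

\emph{The marked pairs.} Suppose that $H>0$, and take $S$ with $\lambda=|P_S|$ largest. Then $H\leq\lambda(N-1)$ and $\lambda\leq\Phi$. For each $x\in P_S$ fix a heavy block $i(x)$ with anchor $x$ and $S_{i(x)}=S$. Consider a main pair $\{x_j,y_j\}\subseteq P_S$, and put $i=i(x_j)$. There are three cases.
\begin{itemize}
\item Block $j$ is not simple. This happens for at most $W$ blocks.
\item Block $j$ is simple, and it is tied or equal to $i$. By Lemma~\ref{lemSimple}, this happens for at most $3\lambda$ blocks.
\item Block $j$ is not tied and $j\neq i$. By Lemma~\ref{lemUntied}, $D_j\subsetneq D_i$, so $y_j\in D_i\setminus C_i$. Then $\{y_j,y_i\}$ is a spare pair owned by $i$, and it determines $j$. This happens for at most $W$ blocks.
\end{itemize}
Counting also the spare pairs inside $P_S$, we get $\binom\lambda2\leq3W+3\lambda$. Hence
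\begin{equation}\label{eqC}
H\leq\lambda(N-1)\leq\frac{\lambda^2}6+\frac32(N-1)^2\leq W+\frac76\Phi+3\binom N2 .
\end{equation}
The outer inequality also holds when $H=0$.

By~\eqref{eqC}, $H+4W+2\Phi\leq5R$. Combining this with~\eqref{eqA} and~\eqref{eqB} yields
\[
d-(m-1)\binom n2\leq H+4W+2\Phi+\frac45mR-(m-1)R\leq\Bigl(6-\frac m5\Bigr)R .
\]
Since $0\leq R\leq\binom n2$, the theorem follows.
\end{proof}

Together with Theorems~\ref{thmLower} and~\ref{thmEdge}, this has two immediate consequences.

\begin{corollary}\label{corExact}
For all $n\geq2$ and $m\geq30$ we have $\cd(n,m)=1+(m-1)\binom n2$.
\end{corollary}

\begin{corollary}
If an algebra as in Theorem~\ref{thmMain} has a near unanimity term, then it has one whose arity is at most the bound of that theorem.
\end{corollary}

\begin{remark}\label{remSym}
Suppose that every compatible preorder of every one-generated subalgebra of $\algA$ is symmetric. Then there are no double anchors, and the term $\frac45R$ can be dropped from~\eqref{eqA}. The same computation gives the dimension $1+(m-1)\binom n2$ already for $m\geq6$.
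\end{remark}

\section*{Conclusions}
Once the basic operations may have arity $30$ or more, giving up idempotence does not increase the worst-case dimension of a cube term at all. Two questions remain.

First, we conjecture that $\cd(n,m)=1+(m-1)\binom n2$ for all $n,m\geq2$ except $n=m=2$, where the two-element lattice needs dimension $3$. We have not proved this for $m<30$. Our argument loses mainly in two places: it charges for frozen coordinates even at spare pairs, and it allows some overlap between the stars of blocks with opposite preorders. By Remark~\ref{remSym}, removing the second loss would settle all $m\geq6$.

Second, our bound depends only on the largest arity. For idempotent algebras the exact answer is known for each signature separately~\cite{KZ}. For general algebras with few basic operations, the corresponding question from~\cite{KZ} is still open.

\end{document}
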